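\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Fb}{\overline{\mathcal{F}}}
\newcommand{\Ft}{\widetilde{\mathcal{F}}}
\newcommand{\ent}{\mathcal{H}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\title{A Short Proof of the Decomposition Theorem\\ for Group Cellular Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Castronuovo, Dennunzio and Margara showed that a group cellular automaton can be split into automata on direct powers of simple groups. These components determine its injectivity, surjectivity, equicontinuity, sensitivity and topological entropy, and it is topologically transitive if they all are. We give a short, self-contained proof of this theorem, using only compactness and counting.

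The statement on sensitivity becomes a corollary of the one on entropy: because a proper subgroup has index at least two, a group cellular automaton is sensitive exactly when its entropy is positive. Entropy is additive by a direct count of space-time rectangles. Transitivity amounts to the absence of proper open invariant subgroups, a condition that passes immediately to extensions. The proof works in every dimension and for every invariant normal subgroup. A few more lines show that transitivity of the components is also necessary, which answers a question of the same authors in full.
\end{abstract}

\section{Introduction}

A cellular automaton (CA) updates all the cells of a lattice at once by a single local rule. The rule is a finite table, yet the long-term behavior cannot in general be read from it. Already in dimension one, sensitivity and transitivity are undecidable~\cite{Lukkarila} and the topological entropy is uncomputable~\cite{HKC}.

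Much more can be said about group cellular automata (GCA), whose alphabet is a finite group and whose local rule is a homomorphism. For abelian alphabets there are algebraic criteria for many properties (see, for example, \cite{Kari,MM}). For arbitrary alphabets, B\'eaur and Kari~\cite{BK} gave algorithms for injectivity, surjectivity and sensitivity that work on space-time diagrams.

Castronuovo, Dennunzio and Margara~\cite{CDM} reduced the general case to two special ones. They replace a GCA on $G$ by its restriction to a fully invariant subgroup $H$ and its quotient on $G/H$, and repeat until every alphabet is a direct power of a simple group, abelian or not. Their main theorem~\cite[Thm.~9]{CDM} says that the GCA is injective, surjective or equicontinuous exactly when all the components are, that it is sensitive exactly when some component is, that it is transitive if all the components are, and that its entropy is the sum of theirs.

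Their proof uses different machinery for each property. Surjectivity rests on Hedlund's theorem on preimages~\cite{Hedlund}, and transitivity on Moothathu's theorem on products of transitive CA~\cite{Moothathu}. Sensitivity requires four lemmata, including a dichotomy quoted from the theory of metrizable groups and an expansion of the iterated local rule over lattice paths, which are then cut and regrouped. Additivity of entropy is quoted from Yuzvinskii's addition theorem~\cite{Yuz}. Two later papers treat higher dimensions. In~\cite{CDM2} the statement on transitivity is extended through results on weak mixing, and its converse is proved for verbal subgroups. In~\cite{CDKM} the statements on sensitivity and on entropy are extended as two separate results.

In this paper we prove the whole theorem, in every dimension, without any of these tools. The main simplification comes from looking at open subgroups of the configuration space.
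\begin{itemize}
\item The configurations that stay trivial in a given window for $t$ steps form an open subgroup. As $t$ grows, either these subgroups stabilize or their index at least doubles at every step. So a GCA is equicontinuous if its entropy is zero and sensitive otherwise, and the statement on sensitivity follows from the one on entropy.
\item A GCA is transitive exactly when it has no proper open invariant subgroup. With this criterion the statement on transitivity takes three lines.
\end{itemize}
What remains is one count of rectangles, for entropy, and one count of patterns, for surjectivity. The same count of patterns also shows that transitivity passes to every invariant subgroup of the alphabet. This answers Question~1 of~\cite{CDM}, for which we know of no earlier answer beyond the verbal case of~\cite{CDM2}.

Several of the ideas are borrowed, although we prove everything we use. The count of patterns is in the style of Moore and Myhill~\cite{Moore,Myhill}. The count of rectangles is Bowen's argument for fibered systems~\cite{Bowen}, which becomes very short for a local rule; see also~\cite{GBV}. The transitivity criterion is a version of Halmos's criterion for ergodicity~\cite{Halmos}, with open subgroups in place of characters, and for automorphisms it appears in~\cite[Sect.~4]{Willis}. The doubling of indices is familiar from the theory of algebraic entropy and its profinite counterpart~\cite{DGSZ,DGB}. The dichotomy between equicontinuity and sensitivity is in~\cite{BK}. Its link with zero entropy is Conjecture~1 of~\cite{CDM}, and in dimension at least two it is contained in~\cite{CDKM}. Our point is that this link can be proved first, with no decomposition at all.

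The paper is arranged as follows. Section~\ref{sec:groups} identifies the groups at which the decomposition stops, and Section~\ref{sec:ca} fixes the notation. Section~\ref{sec:quot} treats a single splitting step, one property at a time. Section~\ref{sec:dec} deduces the decomposition theorem, and Section~\ref{sec:end} concludes.

\section{A preliminary result on groups}\label{sec:groups}

A subgroup of $G$ is \emph{fully invariant} if every endomorphism of $G$ maps it into itself. Such a subgroup is normal. The following fact is classical (see~\cite{Neumann} and \cite[Thm.~8]{CDM}) and serves only to describe the alphabets of the components.

\begin{lemma}\label{lem:simple}
A non-trivial finite group $G$ with no non-trivial proper fully invariant subgroup is a direct power of a simple group.
\end{lemma}

\begin{proof}
Let $S$ be a non-trivial quotient of $G$ of least order. Then $S$ is simple and every non-trivial homomorphism $G\to S$ is onto. The intersection of the kernels of all homomorphisms $G\to S$ is fully invariant and proper, hence trivial. So there is an injective homomorphism $\varphi=(\varphi_1,\dots,\varphi_k):G\to S^k$, and we take $k$ minimal. Then $N_i=\bigcap_{j\neq i}\ker\varphi_j$ is a non-trivial normal subgroup on which $\varphi_i$ is injective. Thus $\varphi_i$ is onto and $\varphi_i(N_i)$ is a non-trivial normal subgroup of $S$, that is, $S$ itself. The image of $\varphi$ therefore contains every factor of $S^k$.
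\end{proof}

\section{Background on CA and GCA}\label{sec:ca}

\subsection{Configurations}

Fix a dimension $D\geq1$ (in~\cite{CDM}, $D=1$) and a finite group $G$ with identity $e$. The \emph{configurations} form the compact group $X=G^{\ZZ^D}$, with the cellwise product and the product topology. For $w\geq0$ put
\[
B_w=\{-w,\dots,w\}^D,\qquad U_w=\{c\in X: c_v=e\text{ for all }v\in B_w\}.
\]
Two configurations $c,c'$ agree on $B_w$ if and only if $c'\in cU_w$, and the cosets $cU_w$ are a basis of the topology. Each $U_w$ is normal and of finite index, so \emph{only finitely many subgroups contain $U_w$}. A subgroup is open if and only if it contains some $U_w$, and it is then closed and of finite index.

\subsection{CA}

A \emph{CA} of radius $\rho$ is a map $\F:X\to X$ of the form $\F(c)_v=f\big((c_{v+i})_{i\in B_\rho}\big)$, where $f:G^{B_\rho}\to G$ is the \emph{local rule}. We do not require $\rho$ to be minimal. The CA $\F$ is
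\begin{itemize}
\item \emph{equicontinuous} if for every $w$ there is an $m$ such that, whenever $c,c'$ agree on $B_m$, the configurations $\F^t(c),\F^t(c')$ agree on $B_w$ for all $t\geq0$;
\item \emph{sensitive} (to initial conditions) if there is a $w$ such that, for all $c$ and $m$, some $c'$ agrees with $c$ on $B_m$ while $\F^t(c),\F^t(c')$ differ on $B_w$ for some $t\geq 0$;
\item (topologically) \emph{transitive} if for all non-empty open sets $A,A'$ we have $\F^t(A)\cap A'\neq\emptyset$ for some $t>0$, and \emph{mixing} if this holds for all large $t$.
\end{itemize}
No CA is both equicontinuous and sensitive.

By compactness, a CA with dense image is surjective. In particular, transitive CA are surjective. So are injective CA: for each $n$, an injective CA permutes the finitely many configurations that have period $n$ along every axis, and the periodic configurations are dense.

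A \emph{$(w,t)$-rectangle} of $\F$ is a sequence $\big(\F^j(c)|_{B_w}\big)_{0\leq j<t}$ with $c\in X$. Let $R_\F(w,t)$ be their number. As in~\cite{HKC,CDM}, the \emph{topological entropy} is
\[
\ent(\F)=\lim_{w\to\infty}\ent_w(\F)\in[0,\infty],
\qquad
\ent_w(\F)=\lim_{t\to\infty}\frac{\log R_\F(w,t)}{t}.
\]
The limits exist because $\log R_\F(w,t)$ is subadditive in $t$ and non-decreasing in $w$. In particular, $\ent_w(\F)\leq\ent(\F)$.

\subsection{GCA}

A \emph{GCA} is a CA that is an endomorphism of $X$, or equivalently one whose local rule is a homomorphism. The $(w,t)$-rectangles of a GCA form a group under the entrywise product. A subgroup $K\leq X$ is \emph{invariant} if $\F(K)\subseteq K$. We write $\F^{-t}(K)$ for the preimage of $K$ under $\F^t$.

\section{Dynamical properties under restriction and quotient}\label{sec:quot}

\begin{definition}
Let $\F$ be a GCA on $G$. A normal subgroup $H$ of $G$ is \emph{admissible} if $Y=H^{\ZZ^D}$ is invariant. In that case $\Fb$ denotes the restriction of $\F$ to $Y$, and $\Ft$ the map induced on $X/Y=(G/H)^{\ZZ^D}$.
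\end{definition}

The maps $\Fb$ and $\Ft$ are GCA on $H$ and on $G/H$. Throughout this section $\F$ is a GCA of radius $\rho$ and $H$ is admissible.

\subsection{Surjectivity and injectivity}

We begin with the count of patterns. The theorem of~\cite{CDM} needs only the case in which $\E$ is the trivial endomorphism, so that $L=\F$. The general case has the same proof and is used in Section~\ref{sec:converse}.

\begin{lemma}\label{lem:count}
Let $\E$ and $\F$ be GCA that map $Y$ into itself, and let $L(c)=\E(c)^{-1}\F(c)$. If $L(X)=X$, then $L(Y)=Y$.
\end{lemma}

\begin{proof}
Let $\rho$ be a radius for both GCA. Then $L$ is a CA that maps $Y$ into itself. Let $C_n=\{1,\dots,n\}^D$, and let $p_n$ be the number of patterns $L(y)|_{C_n}$ with $y\in Y$. Fix a set of coset representatives of $H$ in $G$. Every configuration is a product $yr$, where $y\in Y$ and $r$ takes its values among the representatives. Since
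\[
L(yr)=\E(r)^{-1}L(y)\,\F(r),
\]
the pattern $L(yr)|_{C_n}$ is determined by $L(y)|_{C_n}$ and by the values of $r$ on a cube of side $n+2\rho$. As $L$ is onto,
\[
|G|^{n^D}\leq[G:H]^{(n+2\rho)^D}\,p_n .
\]
Put $n=km$. Tiling $C_n$ by translates of $C_m$ gives $p_n\leq p_m^{k^D}$. Taking $k^D$-th roots and letting $k\to\infty$, we obtain $|H|^{m^D}\leq p_m$ for every $m$. So $L(Y)$ is dense in $Y$, and hence equal to $Y$.
\end{proof}

\begin{theorem}\label{thm:surj}
$\F$ is surjective (resp., injective) if and only if $\Fb$ and $\Ft$ both are.
\end{theorem}

\begin{proof}
If $\F$ is surjective, then $\Ft$ clearly is, and $\Fb$ is by Lemma~\ref{lem:count}. If $\Fb$ and $\Ft$ are surjective, the subgroup $\F(X)$ contains $Y$ and maps onto $X/Y$, so it is $X$.

If $\F$ is injective, then $\Fb$ is injective and therefore surjective. Hence $\F(c)\in Y$ implies $\F(c)=\F(y)$ for some $y\in Y$, and so $c=y\in Y$. This says that $\Ft$ is injective. If $\Ft$ and $\Fb$ are injective, the first fact gives $\ker\F\subseteq Y$ and the second then shows that $\ker\F$ is trivial.
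\end{proof}

\subsection{Topological transitivity}

\begin{lemma}\label{lem:trans}
For every GCA $\F$ the following conditions are equivalent:\\
$(1)$ $\F$ is transitive;\\
$(2)$ $X$ has no proper open invariant subgroup;\\
$(3)$ $\F$ is mixing.
\end{lemma}

\begin{proof}
Clearly $(3)$ implies $(1)$. Also $(1)$ implies $(2)$, because the iterates of a proper open invariant subgroup never meet its complement, which is open and non-empty.

Assume $(2)$, fix $U=U_w$, and let $K$ be a proper subgroup containing $U$. The open subgroups $\F^{-t}(K)$, $t\geq0$, are pairwise distinct. Otherwise their sequence would be eventually periodic, and $\bigcap_{t\geq0}\F^{-t}(K)$ would be an open invariant subgroup contained in $K$. Hence only finitely many of them contain $U$, that is, $\F^t(U)\not\subseteq K$ for all large $t$. There are only finitely many choices of $K$, so for all large $t$ the subgroup $\F^t(U)U$ is none of them and equals $X$. For such $t$ and any $a\in X$ we get $\F^t(aU)U=X$, which means that $\F^t(aU)$ meets every coset of $U$. Since $w$ is arbitrary, $(3)$ holds.
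\end{proof}

\begin{theorem}\label{thm:trans}
If $\Fb$ and $\Ft$ are transitive, then so is $\F$.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:trans} to all three GCA. Let $K$ be an open invariant subgroup of $X$. Then $K\cap Y$ is open and invariant in $Y$, so $K\supseteq Y$. Next, $K/Y$ is open and invariant in $X/Y$, so $K=X$.
\end{proof}

\subsection{Topological entropy and sensitivity}

\begin{theorem}\label{thm:ent}
$\ent(\F)=\ent(\Ft)+\ent(\Fb)$.
\end{theorem}

\begin{proof}
Reduction modulo $H$ maps the group of $(w,t)$-rectangles of $\F$ onto that of $\Ft$. Its kernel consists of the rectangles with all entries in $H$, and these include the rectangles of $\Fb$. Hence $R_\F(w,t)\geq R_{\Ft}(w,t)\,R_{\Fb}(w,t)$, which gives $\ent(\F)\geq\ent(\Ft)+\ent(\Fb)$.

For the other inequality, fix $w$, $T$ and $k$, and put $w'=w+T\rho$. Let $P$ be the group of $(w',kT)$-rectangles of $\F$, and let $N$ be the subgroup of those with all entries in $H$. As above, $[P:N]=R_{\Ft}(w',kT)$. Restriction to $B_w$ is a homomorphism $\gamma$ from $P$ onto the group of $(w,kT)$-rectangles, so
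\[
R_\F(w,kT)\leq[P:N]\,|\gamma(N)| .
\]
Take $q\in N$ and cut $\gamma(q)$ into $k$ consecutive blocks of height $T$. By the choice of $w'$, each block is determined by the row of $q$ at the time when the block starts. That row has entries in $H$, so it extends to a configuration in $Y$. Therefore each block is a $(w,T)$-rectangle of $\Fb$, and
\[
R_\F(w,kT)\leq R_{\Ft}(w',kT)\,R_{\Fb}(w,T)^k .
\]
Take logarithms, divide by $kT$ and let $k\to\infty$. This gives
\[
\ent_w(\F)\leq\ent(\Ft)+\frac{\log R_{\Fb}(w,T)}{T}.
\]
Now let $T\to\infty$, and then $w\to\infty$.
\end{proof}

The next lemma turns Theorem~\ref{thm:ent} into a statement about sensitivity.

\begin{lemma}\label{lem:dich}
Every GCA $\F$ is either equicontinuous with $\ent(\F)=0$, or sensitive with $\ent(\F)\geq\log2$.
\end{lemma}

\begin{proof}
For each $w$ consider the decreasing chain of open subgroups
\[
V_1=U_w,\qquad V_{t+1}=U_w\cap\F^{-1}(V_t).
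\]
Thus $V_t$ is the kernel of the homomorphism that sends a configuration to its $(w,t)$-rectangle, and $R_\F(w,t)=[X:V_t]$.

Suppose that for every $w$ there is a $t$ with $V_{t+1}=V_t$. The chain is then constant from $t$ on, so $R_\F(w,\cdot)$ is bounded and $\ent(\F)=0$. Moreover, $V_t$ is invariant and contains some $U_m$. Hence $\F^j(cU_m)\subseteq\F^j(c)U_w$ for all $c$ and $j$, and $\F$ is equicontinuous.

Otherwise the chain is strictly decreasing for some $w$. The index then at least doubles at every step, so $R_\F(w,t)\geq2^{t-1}$ and $\ent(\F)\geq\log 2$. Moreover, $\bigcap_tV_t$ has infinite index and so contains no $U_m$. Thus for every $m$ there are $u\in U_m$ and $j\geq 0$ with $\F^j(u)\notin U_w$. For any $c$, the configurations $c$ and $cu$ agree on $B_m$, while their images under $\F^j$ differ on $B_w$. Hence $\F$ is sensitive.
\end{proof}

\begin{corollary}\label{cor:sens}
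$\F$ is equicontinuous if and only if both $\Fb$ and $\Ft$ are, and $\F$ is sensitive if and only if at least one of them is.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:dich}, equicontinuity means zero entropy and sensitivity means positive entropy. Apply Theorem~\ref{thm:ent}.
\end{proof}

\subsection{The converse for transitivity}\label{sec:converse}

The results above suffice for the theorem of~\cite{CDM}. The following one strengthens it. The proof uses the map $c\mapsto c^{-1}\F^n(c)$, an analogue of the Lang map of an algebraic group~\cite{Lang}.

\begin{theorem}\label{thm:conv}
If $\F$ is transitive, then so are $\Fb$ and $\Ft$.
\end{theorem}

\begin{proof}
The map $\Ft$ is a factor of $\F$, hence transitive. Let $K$ be an open invariant subgroup of $Y$. By Lemma~\ref{lem:trans}, it suffices to show that $K=Y$.

Since $\F$ is surjective, so is $\Fb$. The map $yK\mapsto\F(y)K$ therefore permutes the finitely many left cosets of $K$ in $Y$. Let $n\geq1$ be the order of this permutation, and put $L(c)=c^{-1}\F^n(c)$ for $c\in X$. Then $L(Y)\subseteq K$.

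We claim that $L(X)=X$. Let $b\in X$ and $w\geq0$. As $\F$ is mixing, there are $s\geq1$ and $u\in U_w$ with $\F^{ns}(u)\in bU_w$. The product
\[
g=u\,\F^n(u)\cdots\F^{n(s-1)}(u)
\]
satisfies $\F^n(g)=u^{-1}g\,\F^{ns}(u)$. Since $U_w$ is normal,
\[
L(g)=(g^{-1}u^{-1}g)\,\F^{ns}(u)\in bU_w .
\]
So the CA $L$ has dense image, which proves the claim. Lemma~\ref{lem:count}, applied to the identity and $\F^n$, now gives $Y=L(Y)\subseteq K$.
\end{proof}

Neither Lemma~\ref{lem:count} nor the argument for $\Fb$ uses the normality of $H$. Transitivity thus passes to $H^{\ZZ^D}$ for every subgroup $H$ such that $H^{\ZZ^D}$ is invariant.

\section{The decomposition theorem: iterating the quotient}\label{sec:dec}

\begin{definition}
A \emph{decomposition} of a GCA $\F$ is a list of GCA obtained from the one-term list $(\F)$ by finitely many steps. Each step replaces one term by its restriction and its quotient with respect to a subgroup admissible for that term. The terms of the final list, counted with multiplicity, are the \emph{components}.
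\end{definition}

Every fully invariant subgroup $H$ is admissible. Indeed, let $h_i$ be the restriction of the local rule $f$ to the $i$-th factor of $G^{B_\rho}$. Then $h_i$ is an endomorphism of $G$ and $f\big((g_i)_{i}\big)=\prod_ih_i(g_i)$, so $f$ maps $H^{B_\rho}$ into $H$.

The procedure \texttt{Decomposition} of~\cite{CDM} splits along non-trivial proper fully invariant subgroups for as long as there are any. It stops because each step produces two smaller alphabets, and by Lemma~\ref{lem:simple} the final alphabets are direct powers of simple groups. The variant \texttt{Explicit-Decomposition} splits first along commutator subgroups and leaves abelian alphabets unsplit. Both procedures return decompositions in the above sense, whatever choices are made, so the next theorem contains~\cite[Thm.~9]{CDM}.

\begin{theorem}\label{thm:main}
Let $\F$ be a GCA on a finite group, in any dimension, and let $(\F_1,\dots,\F_k)$ be any decomposition of $\F$.\\
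$(1)$ Each of injectivity, surjectivity and equicontinuity holds for $\F$ if and only if it holds for every $\F_i$. Moreover, $\F$ is sensitive if and only if some $\F_i$ is sensitive.\\
$(2)$ $\F$ is transitive if and only if every $\F_i$ is transitive.\\
$(3)$ $\ent(\F)=\ent(\F_1)+\dots+\ent(\F_k)$.
\end{theorem}

\begin{proof}
We use induction on the number of steps. With no steps there is nothing to prove. A further step preserves $(1)$ by Theorem~\ref{thm:surj} and Corollary~\ref{cor:sens}, preserves $(2)$ by Theorems~\ref{thm:trans} and~\ref{thm:conv}, and preserves $(3)$ by Theorem~\ref{thm:ent}.
\end{proof}

\section{Conclusion and further work}\label{sec:end}

The decomposition theorem follows from two counts (Lemma~\ref{lem:count} and Theorem~\ref{thm:ent}) and two facts on open subgroups (Lemmata~\ref{lem:trans} and~\ref{lem:dich}). We have not revisited the analysis of the individual components, for which we refer to~\cite{CDM,CDM2,CDKM}, nor the separate result of~\cite{CDM} that a GCA on a non-abelian group is neither strongly transitive nor positively expansive.

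The proofs of Lemmata~\ref{lem:trans} and~\ref{lem:dich} make no use of the shift, while that of Lemma~\ref{lem:count} depends on $Y$ being a full shift. Some such hypothesis is necessary in Theorem~\ref{thm:conv}: the shift on $(\ZZ/2\ZZ)^{\ZZ}$ is transitive, but it acts as the identity on the subgroup formed by the two constant configurations. It would be interesting to know for which invariant group subshifts transitivity is inherited.

\end{document}
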